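\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\barPhi}{\bar{\Phi}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\title[Directional error control for pairwise comparisons]{Directional error control of the closed F-test and the Tukey--Welsch procedure for pairwise comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When a stepwise procedure finds two means to differ, its user also concludes which one is larger. Whether the familywise error rate remains controlled once wrong signs are counted is a problem going back to \citet{Shaffer}. For the closed F-test of all pairwise comparisons in a one-way layout, the answer was known for three groups \citep{Finner}. We prove that it is affirmative for every number of groups, all sample sizes and every level. For the Tukey--Welsch multiple range procedure (REGWQ) with $m$ groups of equal size, we bound the error probability by $\alpha+O((\log m)^{-1/2})$ uniformly in the means, and by $\alpha$ itself when the means are distinct and $m$ exceeds a threshold depending only on $\alpha$. Both proofs use a fact that also appears in \citet{LLS}: because all the comparisons come from $m$ points on a line, what happens to one pair constrains what happens to many others.
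\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a normal one-way layout with $m\ge2$ groups. It is summarized by independent sample means $X_i\sim N(\mu_i,\sigma^2/n_i)$, $1\le i\le m$, and an independent variance estimate $S^2\sim\sigma^2\chi^2_\nu/\nu$. We allow $\nu=\infty$, meaning $S=\sigma$. The hypotheses of interest are
\begin{equation}\label{eq:hyp}
H_{ij}:\ \mu_i=\mu_j,\qquad i\ne j.
\end{equation}
A rejection of $H_{ij}$ is in practice reported as ``$\mu_i>\mu_j$'' when $X_i>X_j$, so the relevant notion of error is the following.

\begin{definition}\label{def:error}
A procedure makes a \emph{directional error} if it rejects some $H_{ij}$ with $X_i>X_j$ and $\mu_i\le\mu_j$. We write $\cD$ for this event.
\end{definition}

The event $\cD$ comprises both type 1 errors and wrong signs. The single-step Tukey--Kramer procedure has $P(\cD)\le\alpha$, because it comes from simultaneous confidence intervals \citep{Hayter}. Closed and step-down procedures \citep{MPG,HT} gain power by lowering their critical values as rejections accumulate. The closure principle still bounds the chance of rejecting a true hypothesis, but it says nothing about the sign attached to a false one.

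The concern is real. \citet{Shaffer} proved directional control for a step-down procedure with independent statistics under distributional conditions, and showed that it can fail without them. \citet{Finner} extended the positive result to a large class of procedures. It includes the closed F-test in orthogonal regression, the modified Scheff\'e method, and Fisher's least significant difference test for three means, which is the closed F-test of \eqref{eq:hyp} for $m=3$. The numerical study of \citet{WBT} found no excess errors in typical applications of closed testing, but did find an excess in a nearly collinear regression problem. Another line of work constructs new procedures from one-sided or ordered hypotheses, so that signs are protected by design \citep{FS,GR,HS}. The closest of these to our setting is \citet{AlM17}, where order-restricted likelihood ratio tests give confidence intervals for ranks. To our knowledge, the question for $m\ge4$ has remained open for both the ordinary closed F-test and the Tukey--Welsch procedure. The ${m\choose2}$ differences are linearly dependent and the hypotheses are logically related, so one cannot vary a single difference at a time as in Shaffer's argument.

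For the Tukey--Welsch procedure we adopt the many-groups regime of \citet{LLS}, who studied the false discovery rate of the Benjamini--Hochberg procedure for \eqref{eq:hyp} as $m\to\infty$. Their key idea is to exploit the fact that all the comparisons are generated by only $m$ independent points on a line. A triangle inequality makes one large difference propagate to many pairs. Wrong signs are dominated by centered statistics, and these are dependent only through shared groups. We show that a similar propagation controls the familywise probability $P(\cD)$. For the closed F-test, acceptance of a single, suitably chosen hypothesis propagates to every pair observed in the wrong order. For the Tukey--Welsch procedure, a wrongly ordered significant pair must enclose nearly all the groups with nearby means, which raises its critical value. Centering and the independence of disjoint groups then finish the proof.

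\subsection{Organization and notation}
Section~\ref{sec:main} gives the two theorems and deduces them from two propagation lemmas, which are proved in Section~\ref{sec:prop}. Section~\ref{sec:disc} describes what remains open, and the appendices supply the distributional facts. By scale invariance we take $\sigma=1$. We write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\barPhi=1-\Phi$. The letters $C,c$ denote positive constants that depend at most on $\alpha\in(0,1)$ and may change between occurrences. We freely use the log-concavity of $\barPhi$ and the bounds
\[
\frac{c\,\phi(x)}{1+x}\le\barPhi(x)\le\min\Bigl\{\frac{e^{-x^2/2}}{2},\ \frac{\phi(x)}{x}\Bigr\},\qquad x>0.
\]

\section{Main results}\label{sec:main}

Give $\bR^m$ the inner product $\langle x,y\rangle=\sum_in_ix_iy_i$ and its norm $\|\cdot\|$. For a partition $\pi$ of $\{1,\dots,m\}$ into $|\pi|$ blocks, let $V_\pi$ be the space of vectors that are constant on each block. Let $\Pi_\pi$ be the orthogonal projection onto $V_\pi$; it replaces each coordinate by the weighted mean of its block. The sum of squares for the hypothesis $\mu\in V_\pi$, and its degrees of freedom, are
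\[
Q_\pi=\|X-\Pi_\pi X\|^2=\min_{\theta\in V_\pi}\|X-\theta\|^2,\qquad d(\pi)=m-|\pi|.
\]
Let $f_d$ be $d$ times the upper $\alpha$ quantile of the $F_{d,\nu}$ distribution, with $f_0=0$.

\begin{definition}[Level-$\alpha$ closed F-test]\label{def:F}
Call $\pi$ \emph{accepted} if $Q_\pi\le f_{d(\pi)}S^2$. Reject $H_{ij}$ if and only if no accepted partition has $i$ and $j$ in the same block.
\end{definition}

\begin{theorem}[Exact directional control of the closed F-test]\label{thm:F}
For every $m\ge2$, all $n_1,\dots,n_m>0$, every $1\le\nu\le\infty$ and every $\alpha\in(0,1)$, the procedure in Definition~\ref{def:F} satisfies
\[
\sup_{\mu\in\bR^m}P(\cD)=\alpha.
\]
\end{theorem}

The case $m=3$ is Finner's result for three means. Since the procedure depends on $X$ only through its contrasts, the theorem also covers randomized complete block designs and balanced incomplete block designs.

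Multiple range procedures are formulated for balanced layouts.

\begin{assumption}[Balance]\label{ass:bal}
$n_1=\dots=n_m=n$ and $m\le\nu\le\infty$.
\end{assumption}

The condition on $\nu$ is automatic for the pooled variance estimate, which has $\nu=m(n-1)$. Let $G_s(t)$ be the probability that the range of $s$ independent standard normal variables exceeds $t$. Put
\[
\alpha_s=1-(1-\alpha)^{s/m}\quad(2\le s\le m-2),\qquad\alpha_{m-1}=\alpha_m=\alpha,
\]
and define the studentized range quantiles $q_s$ by $\bE\,G_s(q_sS)=\alpha_s$.

\begin{definition}[Level-$\alpha$ Tukey--Welsch procedure]\label{def:TW}
Reject $H_{ij}$ if and only if every index set $A\supseteq\{i,j\}$ satisfies
\[
\max_{l\in A}X_l-\min_{l\in A}X_l>q_{|A|}S/\sqrt n.
\]
\end{definition}

This is the usual step-down test of stretches of the ordered means, with the critical values made nondecreasing \citep{Ryan,EG,Welsch}.

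\begin{theorem}[Directional control of the Tukey--Welsch procedure]\label{thm:TW}
For each $\alpha\in(0,1)$ there are $C$ and $m_0$, depending only on $\alpha$, such that under Assumption~\ref{ass:bal} the procedure in Definition~\ref{def:TW} satisfies
\begin{enumerate}
\item[(i)] $P(\cD)\le\alpha+C/\sqrt{\log m}$ for all $\mu\in\bR^m$;
\item[(ii)] $P(\cD)\le\alpha$ whenever $m\ge m_0$ and $\mu_1,\dots,\mu_m$ are distinct.
\end{enumerate}
\end{theorem}

Neither part requires any separation between the means. Part (ii) addresses the situation that \citet{Tukey} regarded as the only realistic one. The leading term in (i) cannot be reduced: if $\nu=\infty$ and $m$ is even, then $m/2$ pairs of tied means give $P(\cD)\to\alpha$ as the pairs move apart.

\subsection{Proof of Theorem~\ref{thm:F}}
Fix $\mu$ and consider the closed convex cone
\[
\cK=\{\theta\in\bR^m:\ \theta_i\le\theta_j\text{ whenever }\mu_i\le\mu_j\}.
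\]
Let $\hat\theta$ be the projection of $X$ onto $\cK$, that is, the isotonic regression of $X$ in the true order. Let $\hat\pi$ be the partition into level sets of $\hat\theta$. These objects depend on $\mu$ and are used only in the proof. By Lemma~\ref{lem:cond},
\begin{equation}\label{eq:cond}
\hat\theta=\Pi_{\hat\pi}X\qquad\text{and}\qquad P(\hat\pi\text{ is accepted})\ge1-\alpha.
\end{equation}

Suppose that $\hat\pi$ is accepted, and take any pair with $\mu_i\le\mu_j$ and $X_i>X_j$. Then $\hat\theta_i\le\hat\theta_j$. If $\hat\theta_i=\hat\theta_j$, then $i$ and $j$ share a block of $\hat\pi$, so $H_{ij}$ is not rejected. If $\hat\theta_i<\hat\theta_j$, then Lemma~\ref{lem:accept} gives a partition $\pi'$ in which $i$ and $j$ share a block, and for which
\[
Q_{\pi'}\le Q_{\hat\pi}\le f_{d(\hat\pi)}S^2=f_{d(\pi')}S^2.
\]
Again $H_{ij}$ is not rejected. Thus $\cD$ cannot occur when $\hat\pi$ is accepted, and \eqref{eq:cond} gives $P(\cD)\le\alpha$.

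For the reverse inequality, let $\mu_1=\mu_2=0$ and $\mu_l=lt$ for $l\ge3$. Let $\pi_0$ consist of $\{1,2\}$ and singletons. Every other partition joining $1$ and $2$ has $Q_\pi\to\infty$ in probability as $t\to\infty$, while $\pi_0$ is accepted with probability exactly $1-\alpha$. Hence the probability of rejecting the true hypothesis $H_{12}$ tends to $\alpha$. \qed

\subsection{Proof of Theorem~\ref{thm:TW}}\label{sec:pfTW}
Rescale so that $X_l=\mu_l+\varepsilon_l$ with independent standard normal $\varepsilon_l$. By enlarging $C$ in (i), we may assume that $m$ is large in terms of $\alpha$. Set
\[
L=\log m,\quad\ell=\frac{\sqrt L}{8},\quad\delta=m^{-1/3},\quad\eta=m^{-1/256},\quad b_s=(1-\delta)\max_{2\le r\le s}q_r.
\]
Since $\nu\ge m$, the standard chi-square tail bound gives
\begin{equation}\label{eq:S}
P(|S-1|>\delta)\le P(|S^2-1|>\delta)\le2\exp(-m^{1/3}/8).
\end{equation}
Lemma~\ref{lem:crit} shows that, for $2\le s\le m$,
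\begin{equation}\label{eq:crit}
b_s\ge\sqrt L,\qquad e^{-b_s^2/4}\le\frac{CL}{ms},\qquad G_s(b_s)\le(1+\eta)\alpha_s.
\end{equation}

For $X_i>X_j$, let $N_{ij}=\#\{l:X_j\le X_l\le X_i\}$. Call such an ordered pair $(i,j)$ \emph{faulty} if
\[
\mu_i\le\mu_j\qquad\text{and}\qquad X_i-X_j>b_{N_{ij}}.
\]
For each $2\le r\le N_{ij}$ there is a set of $r$ indices that contains $i,j$ and has range $X_i-X_j$. So if $S\ge1-\delta$, every directional error produces a faulty pair.

For $u\in[0,\ell)$, divide the line into the intervals $[u+k\ell,u+(k+1)\ell)$, $k\in\mathbb Z$. The indices whose means lie in one interval form a \emph{cell}. We will choose $u$ deterministically below. Let $B(j)$ be the cell containing $j$, and put
\[
r_j=\#\{l:|\mu_l-\mu_j|\le\ell\},\qquad s_j=\max\{2,\lceil r_j/2\rceil\}.
\]
Apply Lemma~\ref{lem:enclose} once with $A_j=\{l:|\mu_l-\mu_j|\le\ell\}$ and once with $A_j=B(j)$. Outside an event of probability at most $CL^2\eta$, every faulty pair satisfies
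\begin{equation}\label{eq:local}
\mu_j-\mu_i\le\ell,\qquad N_{ij}\ge s_j,\qquad N_{ij}\ge(1-\eta)|B(j)|.
\end{equation}

\emph{Pairs in different cells.}
Write $\Delta=\mu_j-\mu_i\in(0,\ell]$ and $b=b_{s_j}$. The probability that $(i,j)$ is faulty and satisfies \eqref{eq:local} is at most
\[
p_{ij}:=\barPhi\Bigl(\frac{b+\Delta}{\sqrt2}\Bigr)\le\frac Cb\,e^{-b^2/4}e^{-b\Delta/2}.
\]
The two indices lie in different cells for a fraction $\Delta/\ell$ of the values of $u$. Since $\Delta e^{-b\Delta/2}\le1/b$, \eqref{eq:crit} gives
\[
\frac\Delta\ell\,p_{ij}\le\frac{Ce^{-b^2/4}}{\ell b^2}\le\frac{C}{\ell mr_j}.
\]
For each $j$ there are at most $r_j$ such indices $i$. Hence the sum of the $p_{ij}$ over pairs in different cells has average at most $C/\ell$ over $u$. Fix a value of $u$ for which this sum is at most $C/\ell$.

\emph{Pairs in the same cell.}
For a cell $B$ of size $g\ge2$, put $g'=\lceil(1-\eta)g\rceil\ge2$ and
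\[
E_B=\{\varepsilon_i-\varepsilon_j>b_{g'}\text{ for some }i,j\in B\text{ with }\mu_i\le\mu_j\}.
\]
A faulty pair in $B$ that satisfies \eqref{eq:local} causes $E_B$, because $\varepsilon_i-\varepsilon_j\ge X_i-X_j$. Collecting the bounds so far,
\begin{equation}\label{eq:reduce}
P(\cD)\le P\Bigl(\bigcup_BE_B\Bigr)+\frac C{\sqrt L}.
\end{equation}
A uniformly chosen $g'$-subset of $g$ observations contains both extremes with probability $g'(g'-1)/\{g(g-1)\}\ge(1-\eta)(1-2\eta)$. With $a_g=1-(1-\alpha)^{g/m}$, it follows from \eqref{eq:crit} that
\begin{equation}\label{eq:cell}
G_g(b_{g'})\le(1+C\eta)\,G_{g'}(b_{g'})\le(1+C\eta)\alpha_g\le a_g+C\eta\,\frac gm.
\end{equation}
The last step uses $\alpha_g\le Cg/m$, and $\alpha_{m-1}-a_{m-1}\le C/m$.

The events $E_B$ involve disjoint groups, so they are independent. Also $P(E_B)\le G_g(b_{g'})$, and the cell sizes sum to at most $m$. Therefore
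\[
P\Bigl(\bigcup_BE_B\Bigr)\le1-\prod_B(1-a_{|B|})+C\eta\le\alpha+C\eta,
\]
which with \eqref{eq:reduce} proves (i).

Now let the means be distinct, and label each cell in increasing order of its means. By \eqref{eq:cell}, $G_g(b_{g'})\le(1+\alpha)/2$ for large $m$. Lemma~\ref{lem:oneside} then gives $P(E_B)\le(1-\kappa)G_g(b_{g'})$, where $\kappa\in(0,1)$ depends only on $\alpha$. Since $1-(1-\kappa)a\ge(1-a)^{1-\kappa}$ for $a\in[0,1]$, the same computation yields
\[
P(\cD)\le1-(1-\alpha)^{1-\kappa}+C/\sqrt L.
\]
The right side is less than $\alpha$ for all large $m$, which proves (ii). \qed

\section{Proof of the propagation lemmas}\label{sec:prop}

The first lemma is deterministic. It says that a pair ordered one way by the fitted values and the other way by the data can be placed in a common block at no cost. Merging the two blocks would not do, as this changes the degrees of freedom and can greatly increase the sum of squares. Instead we move one index to the nearer block mean, as in the assignment step of the $k$-means algorithm \citep{Lloyd}.

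\begin{lemma}[Propagation of acceptance]\label{lem:accept}
Let $\pi$ be a partition and $\theta=\Pi_\pi X$. If $\theta_i<\theta_j$ and $X_i\ge X_j$, then there is a partition $\pi'$ with $i$ and $j$ in the same block, $d(\pi')=d(\pi)$ and $Q_{\pi'}\le Q_\pi$.
\end{lemma}

The second lemma uses the notation of Section~\ref{sec:pfTW}, with $m$ large.

\begin{lemma}[A faulty pair encloses its neighbors]\label{lem:enclose}
For each $j$, let $A_j$ be a nonrandom set with $j\in A_j\subseteq\{l:|\mu_l-\mu_j|\le\ell\}$. With probability at least $1-CL^2\eta$, every faulty pair $(i,j)$ satisfies
\[
\mu_j-\mu_i\le\ell\qquad\text{and}\qquad N_{ij}\ge(1-\eta)|A_j|.
\]
\end{lemma}

A plain union bound is too crude here, because there are about $m^2$ pairs and the smallest critical value corresponds to a level of order $1/m$. We therefore compare the event that $X_i$ lands far above $X_j$ with the event that it lands a short way above $X_j$. Only a few indices can do the latter when the stretch is short.

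\subsection{Proof of Lemma~\ref{lem:accept}}
Let $h=(\theta_i+\theta_j)/2$. Since $X_i\ge X_j$, either $X_i\ge h$ or $X_j<h$.

Suppose that $X_i\ge h$. Then $X_i\ne\theta_i$, so the block of $i$, whose weighted mean is $\theta_i$, has another member. Move $i$ to the block of $j$ and call the result $\pi'$. No block has been emptied, so $d(\pi')=d(\pi)$. Let $\theta'\in V_{\pi'}$ be obtained from $\theta$ by changing its $i$th coordinate to $\theta_j$. As $|X_i-\theta_j|\le|X_i-\theta_i|$,
\[
Q_{\pi'}\le\|X-\theta'\|^2\le\|X-\theta\|^2=Q_\pi.
\]
If instead $X_j<h$, then $X_j\ne\theta_j$ and $|X_j-\theta_i|\le|X_j-\theta_j|$. The same argument applies with $j$ moved to the block of $i$. \qed

\subsection{Proof of Lemma~\ref{lem:enclose}}
Fix $j$ and a power of two $s\in[2,m]$. Write $b=b_s$, so that $b\ge8\ell$ by \eqref{eq:crit}. Let $I=\{i\ne j:\mu_i\le\mu_j\}$, and for $i\in I$ put
\[
U_i=\{X_i>X_j+b\},\qquad W_i=\{X_j<X_i\le X_j+b\},\qquad Y_i=\sum_{l\in I\setminus\{i\}}\one_{W_l}.
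\]
If $(i,j)$ is faulty and $s\le N_{ij}<2s$, then $U_i$ occurs and $Y_i<2s$.

The function
\[
\rho(y)=\frac{\barPhi(y+b)}{\barPhi(y)-\barPhi(y+b)}
\]
is nonincreasing, by log-concavity. Given all the $\varepsilon_l$ with $l\ne i$, the probability of $U_i$ equals $\rho(\varepsilon_j+\mu_j-\mu_i)$ times the probability of $W_i$. Moreover, at most $2s$ of the events $W_i\cap\{Y_i<2s\}$ can occur together. Consequently, if $v\ge0$ and $F_i\subseteq F$ are events with $F_i$ determined by $(\varepsilon_l)_{l\ne i}$, then
\begin{equation}\label{eq:switch}
\sum_{i\in I:\ \mu_j-\mu_i\ge v}P(U_i,\ Y_i<2s,\ F_i)\le2s\,\bE[\rho(\varepsilon_j+v)\one_F].
\end{equation}

To bound the right side, we claim that, with $z=y+b/2$,
\begin{equation}\label{eq:rho}
\phi(y)\rho(y)\le C(1+|z|)\exp\bigl\{-b^2/4-\min(z^2,\ b|z|/2)\bigr\}.
\end{equation}
If $-b\le y\le0$, the denominator of $\rho$ is at least $c$, so
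\begin{equation}\label{eq:rhomid}
\rho(y)\le Ce^{-(y+b)^2/2}.
\end{equation}
Then \eqref{eq:rho} follows from $y^2/2+(y+b)^2/2=b^2/4+z^2$. If $y>0$, the denominator is at least $c\barPhi(y)$, so $\phi(y)\rho(y)\le C(1+y)e^{-(y+b)^2/2}$. If $y<-b$, it is at least $c\Phi(y+b)$, so $\phi(y)\rho(y)\le C(1+|y+b|)\phi(y)/\phi(y+b)$. In these last two cases the bound is at most $C(1+|z|)e^{-b|z|}$ and $|z|\ge b/2$, which again gives \eqref{eq:rho}.

We use \eqref{eq:switch} three times.
\begin{enumerate}
\item[(a)] Take $v=0$ and $F_i=F=\{|\varepsilon_j+b/2|>b/4\}$. For $|z|>b/4$ the minimum in \eqref{eq:rho} is at least $b|z|/4$. The expectation in \eqref{eq:switch} is therefore at most $Ce^{-b^2/4-b^2/16}\le Ce^{-b^2/4}m^{-1/16}$.

\item[(b)] Take $v=\ell$ and $F_i=F=\{|\varepsilon_j+b/2|\le b/4\}$. For $|y+b/2|\le b/4$ we have $y+\ell\in[-b,0]$ and $y+b\ge b/4$. By \eqref{eq:rhomid}, $\rho(y+\ell)\le Ce^{-(y+b)^2/2}e^{-\ell b/4}$. The expectation is at most $Ce^{-b^2/4}m^{-1/32}$.

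\item[(c)] Take $v=0$. Let $F$ be the event that more than $\eta|A_j|$ indices $l\in A_j\setminus\{j\}$ have $|\varepsilon_l|>\ell$. Define $F_i$ in the same way using $A_j\setminus\{i,j\}$. The event $F$ is independent of $\varepsilon_j$, and Markov's inequality gives $P(F)\le e^{-\ell^2/2}/\eta=\eta$. By \eqref{eq:rho}, the expectation is at most $Ce^{-b^2/4}\eta$.
\end{enumerate}
In each case, \eqref{eq:crit} bounds the right side of \eqref{eq:switch} by $CL\eta/m$. There are $m$ choices of $j$ and at most $2L$ choices of $s$. So the union of all the events on the left side of \eqref{eq:switch}, over the three cases, has probability at most $CL^2\eta$.

Outside this union, let $(i,j)$ be faulty and choose $s$ with $s\le N_{ij}<2s$. Case (a) gives $|\varepsilon_j+b/2|\le b/4$, and then case (b) gives $\mu_j-\mu_i<\ell$. Furthermore,
\[
X_j\le\mu_j-b/4\le\mu_j-2\ell,\qquad X_i>X_j+b\ge\mu_j+b/4\ge\mu_j+2\ell.
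\]
Thus $N_{ij}$ counts $i$, $j$ and every $l\in A_j$ with $|\varepsilon_l|\le\ell$. By case (c), this leaves out at most $\eta|A_j|$ members of $A_j$. \qed

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:F} settles the directional error problem for the closed F-test of all pairwise comparisons: signs may be attached to its rejections with no change to any critical value. One consequence concerns ranks. Suppose that group $i$ is declared larger than $k_i^-$ groups and smaller than $k_i^+$ groups. Then the intervals $[1+k_i^-,\,m-k_i^+]$ cover the ranks of the means simultaneously with probability at least $1-\alpha$, however ties are broken.

Our answer for the Tukey--Welsch procedure is less complete. We have not proved $P(\cD)\le\alpha$ for small $m$, and when some means are tied we have proved it only up to the vanishing term in Theorem~\ref{thm:TW}(i). The constants in that theorem are not meant to be of practical size. The exact argument does not carry over, because it needs a critical value that depends only on the number of blocks, and a statistic that depends only on the length of the residual vector. Range tests have neither property.

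\appendix

\section{The level of the F-test at the isotonic partition}

Tests of an order restriction with data-dependent degrees of freedom go back to \citet{WD}. Their finite-sample validity is established in \citet{AlM20} and \citet{CS}. The next lemma is a version of that known result, and we prove it for completeness.

\begin{lemma}\label{lem:cond}
The two statements in \eqref{eq:cond} hold.
\end{lemma}

\begin{proof}
Let $\cK_\pi$ be the set of $\theta\in\cK$ whose level sets are exactly the blocks of $\pi$. If it is nonempty, the blocks are unions of consecutive level sets of $\mu$, and $\cK_\pi$ consists of the vectors in $V_\pi$ whose block values increase strictly in that order. So $\cK_\pi$ is open in $V_\pi$. If $\hat\theta\in\cK_\pi$, then $\hat\theta$ is a local minimizer of $\|X-\theta\|$ on $V_\pi$, and hence equals $\Pi_\pi X$.

Let $\cK^\circ=\{x:\langle x,\theta\rangle\le0\text{ for all }\theta\in\cK\}$. A point $\theta\in\cK$ is the projection of $X$ if and only if $X-\theta\in\cK^\circ$ and $\langle X-\theta,\theta\rangle=0$. Writing $R_\pi=X-\Pi_\pi X$, we obtain
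\[
\{\hat\pi=\pi\}=\{\Pi_\pi X\in\cK_\pi\}\cap\{R_\pi\in\cK^\circ\}.
\]

A partition with $d(\pi)=0$ is always accepted, so let $d=d(\pi)\ge1$. The variables $\Pi_\pi X$, $R_\pi$ and $S$ are independent. On the $d$-dimensional space $V_\pi^\perp$, the vector $R_\pi$ has density proportional to $\exp(-\|x\|^2/2+\langle\mu,x\rangle)$. The event $\{\hat\pi=\pi\}$ is determined by $\Pi_\pi X$ and the direction $w=R_\pi/\|R_\pi\|$. Given these, $\|R_\pi\|$ has density proportional to
\[
r^{d-1}e^{-r^2/2}e^{r\langle\mu,w\rangle},\qquad r>0.
\]
On $\{\hat\pi=\pi\}$ we have $\langle\mu,w\rangle\le0$, because $\mu\in\cK$ and $w\in\cK^\circ$. The last factor is then nonincreasing in $r$, so $Q_\pi=\|R_\pi\|^2$ is conditionally stochastically no larger than $\chi^2_d$. Hence
\[
P(\hat\pi=\pi,\ Q_\pi>f_dS^2)\le\alpha P(\hat\pi=\pi).
\]
Summing over $\pi$ completes the proof.
\end{proof}

\section{Technical lemmas on normal ranges}

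\begin{lemma}\label{lem:lower}
If $s\ge2$, $t>0$ and $G_s(t)\le(1+\alpha)/2$, then $s^2\barPhi(t/2)^2\le CG_s(t)$.
\end{lemma}

\begin{proof}
Put $h=\lfloor s/2\rfloor\ge s/3$ and $p=\barPhi(t/2)$. The range exceeds $t$ if one of the first $h$ variables exceeds $t/2$ and one of the next $h$ is below $-t/2$. So
\[
\sqrt{G_s(t)}\ge1-(1-p)^h\ge\frac{hp}{1+hp}.
\]
Rearranging gives $hp\le\sqrt{G_s(t)}\big/\bigl(1-\sqrt{(1+\alpha)/2}\bigr)$.
\end{proof}

\begin{lemma}\label{lem:crit}
Under Assumption~\ref{ass:bal}, the bounds \eqref{eq:crit} hold for all $m$ that are large in terms of $\alpha$.
\end{lemma}

\begin{proof}
We have $\alpha s/m\le\alpha_s\le Cs/m$. A union bound gives
\[
2\alpha/m\le\alpha_s\le P(S<1/2)+m^2\barPhi\bigl(q_s/(2\sqrt2)\bigr),
\]
so $q_s\le C\sqrt L$ by \eqref{eq:S}. Put $t_s=(1+\delta)\max_{2\le r\le s}q_r\le C\sqrt L$. Then $G_s(t_s)P(S\le1+\delta)\le\bE\,G_s(q_sS)=\alpha_s$, and so $G_s(t_s)\le(1+1/m)\alpha_s$. By Lemma~\ref{lem:lower},
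\[
e^{-t_s^2/4}\le C(1+t_s)^2\barPhi(t_s/2)^2\le\frac{CL\alpha_s}{s^2}\le\frac{CL}{ms}.
\]
Since $t_s^2-b_s^2\le C\delta L$, this proves the second bound in \eqref{eq:crit}. That bound implies the first for large $m$. Finally,
\[
G_s(b_s)-G_s(t_s)\le s^2P(b_s<\varepsilon_1-\varepsilon_2\le t_s)\le s^2(t_s-b_s)e^{-b_s^2/4}\le C\delta L^{3/2}\alpha_s,
\]
and $1/m+C\delta L^{3/2}\le\eta$ for large $m$.
\end{proof}

The last lemma is a second-moment estimate over pairs that share an index, in the manner of \citet{LLS}. We apply it conditionally on the shared observation.

\begin{lemma}\label{lem:oneside}
There is $\kappa\in(0,1)$, depending only on $\alpha$, such that if $g\ge2$, $t>0$ and $G_g(t)\le(1+\alpha)/2$, then
\[
P(\varepsilon_i-\varepsilon_j>t\text{ for some }1\le i<j\le g)\le(1-\kappa)G_g(t).
\]
\end{lemma}

\begin{proof}
Put $a=g^2\barPhi(t/2)^2$ and $M_j=\#\{i\le g:\varepsilon_i>\varepsilon_j+t\}$. Log-concavity gives $\Phi(y)\barPhi(y+t)\le\barPhi(t/2)^2$. With $v=g\Phi(y)$, it follows that
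\[
\bE[M_j(M_j-1)\mid\varepsilon_j=y]\le g^2\barPhi(y+t)^2\le a^2/v^2.
\]
For an integer $K\ge1$, Markov's inequality and a union bound over $j$ yield
\[
P\Bigl(\max_jM_j>K\Bigr)\le\int_0^\infty\min\Bigl\{1,\frac{a^2}{K^2v^2}\Bigr\}\,dv=\frac{2a}K.
\]
Call an observation \emph{active} if it differs from some other observation by more than $t$. The number of observations that exceed some other one by more than $t$ is $\max_jM_j$. By symmetry, there are more than $2K$ active observations with probability at most $4a/K$. By Lemma~\ref{lem:lower}, we can choose $K$, depending only on $\alpha$, so that $4a/K\le G_g(t)/2$.

Thus, with probability at least $G_g(t)/2$, the range exceeds $t$ and at most $2K$ observations are active. This event and the ranks of the active observations are determined by the order statistics. Given the order statistics, the labels form a uniform random permutation. So with conditional probability at least $1/(2K)!$ the active observations increase with their labels, and then no $i<j$ has $\varepsilon_i-\varepsilon_j>t$. The lemma follows with $\kappa=1/\{2\,(2K)!\}$.
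\end{proof}

\end{document}
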